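\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\irr}{\textup{Irr}}
\newcommand{\s}{\mathscr}
\newcommand{\la}{\lambda}
\newcommand{\Al}{\textup{\textsf{A}}}
\newcommand{\Sy}{\textup{\textsf{S}}}

\begin{document}
\title[Multiplicity of the largest character degree]
{The multiplicity of the largest character degree of the symmetric
and alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the number of irreducible characters of largest degree of
the symmetric group $\Sy_n$, or of the alternating group $\Al_n$, is at
most
\[
\exp\big(C(\log n)^4\big)
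\]
for an absolute constant $C$. The previous bound was exponential in
$\sqrt n$, and I.~Pak and D.~Soskin recorded as open whether this
number is $e^{o(\sqrt n)}$ for $\Sy_n$. We also show that the largest
degree, and all characters attaining it, can be computed exactly in
deterministic quasi-polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

Let $b(G)$ be the maximum of $\chi(1)$ over the set $\irr(G)$ of
irreducible complex characters of a finite group $G$, and let
\[
M(G):=|\{\chi\in\irr(G)\,|\,\chi(1)=b(G)\}|
\]
be its multiplicity. The problem of finding $b(\Sy_n)$ goes back to
R.\,L.~Bivins, N.~Metropolis, P.\,R.~Stein and M.\,B.~Wells
\cite{BMSW}, and R.\,M.~Baer and P.~Brock \cite{Baer-Brock} asked
which partitions attain it. A.\,M.~Vershik and S.\,V.~Kerov
\cite{Vershik-Kerov} proved that
$b(\Sy_n)=\sqrt{n!}\,e^{-\Theta(\sqrt n)}$. Recently A.~Aggarwal and
D.~Elboim \cite{Aggarwal-Elboim} sharpened this to
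\[
b(\Sy_n)=\sqrt{n!}\,e^{-(\mathfrak d+o(1))\sqrt n}
\]
for a constant $\mathfrak d>0$.

Much less is known about how often the maximum occurs. I.~Pak,
G.~Panova and D.~Yeliussizov \cite[Remark~4.2]{PPY} conjectured that
$M(\Sy_n)$ is bounded. Such a statement must be special to the top of
the list of degrees, because D.\,A.~Craven \cite{Craven} showed that
the maximal multiplicity of a character degree of $\Sy_n$ tends to
infinity. The evident inequality $M(\Sy_n)b(\Sy_n)^2\leq n!$ gives
\[
M(\Sy_n)\leq e^{(2\mathfrak d+o(1))\sqrt n},
\]
and we know of no better bound in the literature. Pak and Soskin
\cite[Section~4]{Pak-Soskin} point out that even the estimate
$M(\Sy_n)=e^{o(\sqrt n)}$ is left open by \cite{Aggarwal-Elboim}.

We prove this estimate in a much stronger form.

\begin{theorem}\label{theorem-main-1}
There is an absolute constant $C$ such that, for every $n\geq 2$, both
$M(\Sy_n)$ and $M(\Al_n)$ are at most $\exp(C(\log n)^4)$.
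\end{theorem}

We do not prove that $M(\Sy_n)$ is bounded, and that conjecture remains
open. Our argument makes no distinction between equal degrees and very
close degrees, and it applies anywhere in the list of degrees. For
$t>0$, let $N_n(t)$ be the number of $\chi\in\irr(\Sy_n)$ with
$\chi(1)>t$.

\begin{theorem}\label{theorem-main-2}
There is an absolute constant $C$ such that, for every $n\geq 2$ and
every $t>0$,
\[
N_n\big((1-n^{-2})t\big)\leq \exp\big(C(\log n)^4\big)\big(1+N_n(t)\big).
\]
\end{theorem}

The choice $t=b(\Sy_n)$ gives Theorem~\ref{theorem-main-1} for
$\Sy_n$. By induction, the $k$th largest character degree of $\Sy_n$
has multiplicity at most $\exp(O(k(\log n)^4))$.

Our starting point is an idea of Z.~Halasi, C.~Hannusch and
H.\,N.~Nguyen \cite{HHN}. They arrange the partitions of $n$ into paths
by moving a node between the first row and the first column, and prove
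that the hook-length product is strictly log-convex along each path.
The proof writes a ratio of hook-length products in terms of factors
$1-h^{-2}$, which are controlled by a telescoping product. It follows
that no path contains three partitions of the same degree. They use
this to show that $b(\Sy_n)^2$ is small compared with the sum of the
squares of the smaller degrees. It does not bound $M(\Sy_n)$, as there
are exponentially many paths.

We use the same mechanism, a strict inequality between hook-length
products that rules out ties, but we move many nodes at once between
two partitions. The factors $1-h^{-2}$ reappear as an attraction
between nodes whose contents differ by $h$. Because of this attraction,
it is favourable to replace two diagrams by their union and their
intersection. That replacement changes the sizes of the diagrams, which
is the main obstacle. We therefore cut the diagrams into diagonal
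strips, give the first diagram the union in some strips and the
intersection in others, and do the opposite for the second. If the
diagrams differ in about $\log_2 n$ strips, the strips can be chosen so
that both sizes stay equal to $n$. If the diagrams also share a short
list of moments in every strip, then the gain inside the strips exceeds
the loss between them, see Proposition~\ref{prop-exchange}. Finally, a
counting argument finds such a pair in every large family of
partitions.

Several ingredients are borrowed. The formula in
Lemma~\ref{lemma-quadratic} is a discrete form of the hook integral of
\cite{Logan-Shepp,Vershik-Kerov}, and we do not claim it as new.
Inequalities for unions and intersections of diagrams are found in
\cite{Bjorner,LPP}, and they are applied to the largest
Littlewood--Richardson coefficient in \cite{Pak-Soskin}. Our use of
equal subset sums follows F.~Eisenbrand and G.~Shmonin
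\cite{Eisenbrand-Shmonin}. Describing a distant interaction by a few
moments is the principle of the fast multipole method
\cite{Greengard-Rokhlin}.

The same tools apply to the computation of $b(\Sy_n)$, for which we
refer to \cite{McKay,Vershik-Pavlov,Duzhin}. Its value is known for
$n\leq 153$, see \cite{Pak-Soskin}. An exhaustive search takes time
$e^{\Theta(\sqrt n)}$, and we are not aware of an earlier exact method
with a proven running time $e^{o(\sqrt n)}$.

\begin{theorem}\label{theorem-main-3}
There is a deterministic algorithm which, given $n$, computes
$b(\Sy_n)$, $b(\Al_n)$ and all partitions labelling characters of these
degrees in $\exp(O((\log n)^4))$ bit operations.
\end{theorem}

Section~\ref{section-prelim} expresses the hook-length product in terms
of contents, and Section~\ref{section-exchange} constructs the exchange
of nodes. We deduce Theorems~\ref{theorem-main-1}
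and~\ref{theorem-main-2} in Section~\ref{section-count} and
Theorem~\ref{theorem-main-3} in Section~\ref{section-algorithm}.

\section{Preliminaries}\label{section-prelim}

Let $\s P$ be the set of partitions of $n$. For $\la\in\s P$ we write
$\overline\la$ for the conjugate partition, $\chi_\la$ for the
corresponding irreducible character of $\Sy_n$, and $H(\la)$ for the
product of the hook lengths of $\la$. By the hook-length formula
\cite{FRT},
\[
\chi_\la(1)=\frac{n!}{H(\la)}.
\]
We call this number the \emph{degree} of $\la$. For $n\geq2$, the
restriction of $\chi_\la$ to $\Al_n$ is irreducible if
$\la\neq\overline\la$, and is a sum of two irreducible characters of
degree $\chi_\la(1)/2$ otherwise. All irreducible characters of $\Al_n$
arise in this way.

The node in row $i$ and column $j$ has \emph{content} $j-i$. For
$x\in\ZZ$, let $w_\la(x)$ be the number of nodes of $\la$ of content
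$x$. For $x\geq0$, the difference $w_\la(x)-w_\la(x+1)$ counts the
diagonal nodes with arm length $x$, and $w_\la(-x)-w_\la(-x-1)$ counts
those with leg length $x$. Frobenius notation therefore shows that
$\la\mapsto w_\la$ is a bijection from $\s P$ onto the set of functions
$w:\ZZ\to\ZZ_{\geq0}$ with $\sum_xw(x)=n$ and
\begin{equation}\label{eq-steps}
w(x)-w(x+1)\in
\begin{cases}
\{0,1\}&\text{if }x\geq0,\\
\{0,-1\}&\text{if }x<0.
\end{cases}
\end{equation}
We have $w_\la(x)=0$ for $|x|\geq n$, and
$w_{\overline\la}(x)=w_\la(-x)$. If two functions satisfy
\eqref{eq-steps}, then so do their pointwise maximum and minimum.

For $d\in\ZZ$ put
\[
J(d):=-\log(1-d^{-2})\ \text{ if }|d|\geq2,\qquad
J(d):=0\ \text{ if }|d|\leq1.
\]
For integers $d\geq2$ and $\rho\geq1$ we have
\begin{equation}\label{eq-J}
\frac1{d^2}\leq J(d)\leq\frac1{d^2-1},\qquad
\sum_{h>\rho}J(h)=\log\frac{\rho+1}{\rho}\leq\frac1\rho .
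\end{equation}
The sum is the telescoping product of \cite{HHN}. For a finitely
supported function $u:\ZZ\to\ZZ$ define
\begin{align*}
A(u)&:=\sum_{x<y}J(y-x)u(x)u(y),\\
E(u)&:=\sum_{x\neq0}u(x)\log|x|
 +\Big(\sum_xu(x)^2-u(0)\Big)\log2-A(u).
\end{align*}
Note that $E(u)+A(u)$ is a sum of terms each of which involves only one
value $u(x)$ and vanishes when that value is $0$.

\begin{lemma}\label{lemma-quadratic}
For every partition $\la$ we have $\log H(\la)=E(w_\la)$.
\end{lemma}

\begin{proof}
Write $w:=w_\la$ and $X:=\{\la_i-i\,|\,i\geq1\}$. The complement of $X$
in $\ZZ$ is $\{j-1-\overline\la_j\,|\,j\geq1\}$, see
\cite[I.(1.7)]{Macdonald}. The difference
$(\la_i-i)-(j-1-\overline\la_j)$ is positive exactly when $(i,j)$ is a
node, and it is then the hook length of that node. Hence, for $d\geq0$,
the number of hooks of length $d$ is
\[
m_d=\sum_x\mathbf 1_X(x)\big(1-\mathbf 1_X(x-d)\big).
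\]
The description of arm and leg lengths above gives
\[
\mathbf 1_X(x)=\mathbf 1_{x<0}+w(x)-w(x+1).
\]
Substituting this and putting $c_d:=\sum_xw(x)w(x+d)$, we obtain
\[
m_d=w(d)+w(-d)+c_{d-1}-2c_d+c_{d+1}.
\]
Since $m_0=0$ and $c_{-1}=c_1$, it follows that $c_1=c_0-w(0)$.
Moreover,
\[
\log H(\la)=\sum_{d\geq2}m_d\log d
=\sum_{x\neq0}w(x)\log|x|+c_1\log2-\sum_{d\geq2}J(d)c_d,
\]
and the right hand side is $E(w)$.
\end{proof}

Finitely many values of $n$ do not affect our three theorems. From now
on we assume that $n$ exceeds a suitable absolute constant. All implied
constants are absolute.

\section{An exchange on pairs of partitions}\label{section-exchange}

Intervals will always consist of integers. Let $-n\leq a\leq b\leq n$,
and let $I:=(a,b)$ be the open interval, which may be empty. For
$x\in I$ put $\rho(x):=\min(x-a,b-x)$, so that $1\leq\rho(x)\leq n$.

We divide $I$ into intervals called \emph{blocks}. First split it into
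two halves, according as $x-a\leq b-x$ or not. In each half, the points
with $2^i\leq\rho(x)<2^{i+1}$ form an interval with at most $2^i$
elements. Cut this interval, from left to right, into pieces with
$\max(1,2^{i-4})$ elements, the last piece possibly being shorter. This
gives $O(\log n)$ blocks in total. For a block $B$, put $x_B:=\min B$
and $\rho_B:=\min_{x\in B}\rho(x)$. By construction,
\begin{equation}\label{eq-block}
|B|=1\qquad\text{or}\qquad 2\leq|B|\leq\rho_B/16.
\end{equation}

\begin{defin}
Let $w:\ZZ\to\ZZ_{\geq0}$ have sum at most $n$, and put
$m:=\lceil4\log_2n\rceil$. The \emph{signature} of $w$ on $(a,b)$ is
the list consisting of $w(a)$, $w(b)$ and the integers
\[
\bigg\lfloor n^{10}\sum_{x\in B}w(x)
\Big(\frac{2(x-x_B)}{\rho_B}\Big)^j\bigg\rfloor,
\]
where $B$ runs over the blocks of $(a,b)$ and $0\leq j\leq m$. Here
$0^0=1$.
\end{defin}

A signature has $O((\log n)^2)$ entries, all lying in $[0,n^{11}]$. So
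there is a number
\[
\Sigma=\exp\big(O((\log n)^3)\big)
\]
which bounds the number of possible signatures on any given interval.

\begin{lemma}\label{lemma-signature}
Suppose that $w$ and $w'$ have the same signature on $I=(a,b)$, and let
$\delta:=w-w'$. Then the following hold.
\begin{enumerate}
\item $\delta(a)=\delta(b)=0$, and $\sum_{x\in B}\delta(x)=0$ for every
block $B$ of $I$.
\item For every integer $y\notin[a,b]$,
\[
\Big|\sum_{x\in I}J(x-y)\delta(x)\Big|\leq n^{-9}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the first two entries of the signature and the
entries with $j=0$. In particular, $\delta$ vanishes on the blocks with
one element.

Let $B$ be any other block. Then $\rho_B\geq32$ and
$|x_B-y|>\rho_B$. Hence the complex disc of radius $\rho_B/2$ about
$x_B-y$ lies in the region $|\zeta|\geq2$. In this region the function
$-\log(1-\zeta^{-2})$ is analytic and has modulus less than $1$. By
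Cauchy's estimates, there are numbers $\gamma_j$ with
$|\gamma_j|\leq1$ such that
\[
J(x-y)=\sum_{j\geq0}\gamma_j\Big(\frac{2(x-x_B)}{\rho_B}\Big)^j
\qquad\text{for all }x\in B.
\]
By \eqref{eq-block}, the expression in brackets lies in $[0,1/8]$.
Multiply by $\delta(x)$ and sum over $B$. Each $j\leq m$ contributes at
most $n^{-10}$ in absolute value, because the signatures agree. Since
$\sum_x|\delta(x)|\leq2n$, the terms with $j>m$ contribute at most
$2n\cdot8^{-m}\leq2n^{-11}$. Adding over all blocks gives
$O(n^{-10}(\log n)^2)$, which proves (2).
\end{proof}

We can now describe the exchange. Put
\[
r:=\lceil\log_2(2n+2)\rceil.
\]

\begin{prop}\label{prop-exchange}
Let $-n=a_0\leq a_1\leq\cdots\leq a_z=n$ and $I_i:=(a_{i-1},a_i)$. Let
$\la,\mu\in\s P$ be such that $w_\la$ and $w_\mu$ have the same
signature on every $I_i$, but differ on at least $r$ of these
intervals. Then there are $\alpha,\beta\in\s P$ such that
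\[
\{w_\alpha(x),w_\beta(x)\}=\{w_\la(x),w_\mu(x)\}
\quad\text{for all }x\in\ZZ
\]
and
\[
\chi_\alpha(1)\chi_\beta(1)\geq e^{100/n^2}\chi_\la(1)\chi_\mu(1).
\]
\end{prop}

\begin{proof}
Write $w:=w_\la$, $w':=w_\mu$ and $\delta:=w-w'$. By
Lemma~\ref{lemma-signature}~(1), $\delta$ vanishes at every $a_i$ and
has sum zero on every block, hence on every $I_i$.

We first construct $\alpha$ and $\beta$. The integers
$K_i:=\sum_{x\in I_i}|\delta(x)|$ have total at most $2n$, and at least
$r$ of them are positive. As $2^r>2n+1$, two different subsets of
$\{i\,|\,K_i>0\}$ give the same sum of the $K_i$. After deleting their
common elements we have disjoint nonempty sets $S_+$ and $S_-$ with
\begin{equation}\label{eq-balance}
\sum_{i\in S_+}K_i=\sum_{i\in S_-}K_i.
\end{equation}
We call $I_i$ \emph{selected} if $i\in S_+\cup S_-$. Define
\[
v(x):=
\begin{cases}
\max(w(x),w'(x))&\text{if }x\in I_i\text{ with }i\in S_+,\\
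\min(w(x),w'(x))&\text{if }x\in I_i\text{ with }i\in S_-,\\
w(x)&\text{otherwise},
\end{cases}
\]
and $v':=w+w'-v$.

Since $w(a_i)=w'(a_i)$ for all $i$, on each closed interval
$[a_{i-1},a_i]$ each of $v,v'$ coincides with one of $w$, $w'$,
$\max(w,w')$, $\min(w,w')$. Thus $v$ and $v'$ satisfy
\eqref{eq-steps}. The sum of $v-w$ over $I_i$ is $\pm K_i/2$ for
$i\in S_\pm$, so \eqref{eq-balance} shows that $v$ and $v'$ both have
sum $n$. Hence $v=w_\alpha$ and $v'=w_\beta$ for some
$\alpha,\beta\in\s P$, and the first assertion holds.

Put $\widetilde\delta:=v-v'$. This function equals $\pm|\delta|$ on
$I_i$ for $i\in S_\pm$, and equals $\delta$ elsewhere. We apply
Lemma~\ref{lemma-quadratic}. The terms involving only one value cancel,
and the parallelogram law for the quadratic form $A$ gives
\begin{equation}\label{eq-ratio}
\begin{split}
\log\frac{H(\la)H(\mu)}{H(\alpha)H(\beta)}
&=A(v)+A(v')-A(w)-A(w')\\
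&=\tfrac12\big(A(\widetilde\delta)-A(\delta)\big).
\end{split}
\end{equation}

We split the last difference according to the intervals containing the
two points $x<y$. Let $G$ be the sum of
$J(y-x)|\delta(x)\delta(y)|$ over the pairs $x<y$ which lie in the same
selected interval and satisfy $\delta(x)\delta(y)<0$. Let $Y$ be the
sum of the same expression over all pairs $x<y$ which lie in two
different selected intervals.

The pairs lying in a common interval contribute exactly $2G$ to
$A(\widetilde\delta)-A(\delta)$. The pairs lying in two different
selected intervals contribute at least $-Y$ to $A(\widetilde\delta)$.
All remaining terms of $A(\widetilde\delta)$ and $A(\delta)$ can be
grouped into sums of the form
\[
\sum_{y\in I_j}u(y)\sum_{x\in I_i}J(x-y)\delta(x),
\qquad i\neq j,\quad u\in\{\delta,\widetilde\delta\}.
\]
By Lemma~\ref{lemma-signature}~(2), such a sum has absolute value at
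most $K_jn^{-9}$. It vanishes unless $K_i\geq2$, which holds for at
most $n$ indices $i$. So these sums total at most
$2\cdot n\cdot2n\cdot n^{-9}$ in absolute value, and
\begin{equation}\label{eq-split}
A(\widetilde\delta)-A(\delta)\geq2G-Y-4n^{-7}.
\end{equation}

It remains to compare $G$ and $Y$. Let $\s B$ be the set of those
blocks of the selected intervals on which $\delta$ is not identically
zero. It is nonempty, and each $B\in\s B$ satisfies
$2\leq|B|\leq\rho_B/16$. For $B\in\s B$ put
\[
m_B:=\sum_{x\in B}|\delta(x)|,\qquad u_B:=\frac{m_B}{|B|},
\qquad\text{and let}\qquad U:=\sum_{B\in\s B}u_B^2.
\]

The positive and negative parts of $\delta$ both have mass $m_B/2$ on
$B$. By \eqref{eq-steps} we have $|\delta(x)-\delta(x+1)|\leq1$, so two
points where $\delta$ has opposite signs are at distance at least $2$.
For two such points $x,y\in B$, \eqref{eq-J} gives
$J(x-y)\geq|B|^{-2}$. Consequently
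\begin{equation}\label{eq-gain}
G\geq U/4.
\end{equation}

Now let $B,B'\in\s B$ lie in different intervals, and let $D$ be the
distance between them. Then $D\geq\rho_B+\rho_{B'}\geq64$, and all
$x\in B$ and $y\in B'$ satisfy
\[
D\leq|x-y|\leq D+|B|+|B'|\leq\tfrac{17}{16}D.
\]
By \eqref{eq-J}, the largest value of $J(x-y)$ on $B\times B'$ is at
most twice the smallest. Therefore
\begin{align*}
\sum_{x\in B,\,y\in B'}J(x-y)|\delta(x)\delta(y)|
&\leq2u_Bu_{B'}\sum_{x\in B,\,y\in B'}J(x-y)\\
&\leq(u_B^2+u_{B'}^2)\sum_{x\in B,\,y\in B'}J(x-y).
\end{align*}
Summing over the unordered pairs $\{B,B'\}$ and using the telescoping
sum in \eqref{eq-J}, we obtain
\begin{equation}\label{eq-loss}
Y\leq\sum_{B\in\s B}u_B^2\sum_{x\in B}\ \sum_{y:\,|y-x|>\rho_B}J(x-y)
\leq\sum_{B\in\s B}u_B^2\,\frac{2|B|}{\rho_B}\leq\frac U8.
\end{equation}

Finally, each $B\in\s B$ has $m_B\geq2$ and $|B|\leq n/16$, so
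$U\geq1024/n^2$. Combining \eqref{eq-ratio}--\eqref{eq-loss}, we
conclude that
\[
\log\frac{\chi_\alpha(1)\chi_\beta(1)}{\chi_\la(1)\chi_\mu(1)}
\geq\frac{3U}{16}-2n^{-7}\geq\frac{100}{n^2}.\qedhere
\]
\end{proof}

\section{Theorems \ref{theorem-main-1} and~\ref{theorem-main-2}}
\label{section-count}

A \emph{cylinder} is a subset of $\s P$ obtained by prescribing the
values of $w_\la$ at some of the points of $[-n,n]$. In particular,
$\s P$ itself is a cylinder. If the partitions $\la,\mu$ of
Proposition~\ref{prop-exchange} belong to a cylinder, then so do
$\alpha$ and $\beta$. For a nonempty cylinder $\s C$, let $b(\s C)$ be
the largest degree of a member of $\s C$.

\begin{prop}\label{prop-count}
There is a number $Q=\exp(O((\log n)^4))$ such that every nonempty
cylinder $\s C$ has at most $Q$ members of degree at least
$e^{-10/n^2}b(\s C)$.
\end{prop}

\begin{proof}
Let $\s F$ be the set of the functions $w_\la$ of these members, and
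put
\[
T:=|\s F|,\qquad z:=2r,\qquad\tau:=T^{1/z}.
\]
For $w\in\s F$ and $x\in[-n,n]$, let $T_x(w)$ be the number of elements
of $\s F$ which agree with $w$ on $[-n,x]$. This number is
non-increasing in $x$, with $T_{-n}(w)=T$ and $T_n(w)=1$. For
$0\leq i<z$, let $a_i(w)$ be the least $x\in[-n,n]$ with
$T_x(w)\leq T/\tau^i$, and put $a_z(w):=n$. Then
\[
-n=a_0(w)\leq a_1(w)\leq\cdots\leq a_z(w)=n.
\]

Divide $\s F$ into classes according to the sequence $(a_i(w))_i$ and
the signatures of $w$ on the $z$ intervals $(a_{i-1}(w),a_i(w))$. There
are at most $((2n+1)\Sigma)^z$ classes. Fix a class $\s K$, and write
$a_i$ for its division points and $I_i:=(a_{i-1},a_i)$. All elements of
$\s K$ take the same value at each $a_i$.

We claim that the elements of $\s K$ with a given restriction to
$[-n,a_{i-1}]$ have at most $\tau$ different restrictions to $I_i$. We
may assume that $I_i$ is nonempty. Every $w\in\s K$ satisfies
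\[
T_{a_{i-1}}(w)\leq T/\tau^{i-1}
\qquad\text{and}\qquad
T_{a_i-1}(w)\geq T/\tau^i.
\]
The second inequality holds by the minimality of $a_i$ when $i<z$, and
because $T/\tau^z=1$ when $i=z$. Thus the given restriction to
$[-n,a_{i-1}]$ is shared by at most $T/\tau^{i-1}$ elements of $\s F$.
Each of its continuations to $I_i$ which occurs in $\s K$ is shared by
at least $T/\tau^i$ of these elements. The claim follows.

Next, any two elements of $\s K$ differ on fewer than $r$ of the
intervals $I_i$. Otherwise Proposition~\ref{prop-exchange} would give
$\alpha,\beta\in\s C$ with
\[
\chi_\alpha(1)\chi_\beta(1)\geq e^{100/n^2}e^{-20/n^2}b(\s C)^2
>b(\s C)^2,
\]
which is impossible.

Fix $w^0\in\s K$. To specify $w\in\s K$, we first choose the set of
intervals on which it differs from $w^0$, in at most $2^z$ ways. We
then choose the restrictions of $w$ to these intervals from left to
right. By the claim there are at most $\tau$ choices each time. Hence
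$|\s K|\leq2^z\tau^r=2^zT^{1/2}$. Adding over all classes, we get
\[
T\leq\big(2(2n+1)\Sigma\big)^zT^{1/2}.
\]
So we may take $Q:=(2(2n+1)\Sigma)^{2z}$. This has the required size,
since $z=O(\log n)$ and $\log\Sigma=O((\log n)^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-main-2}]
Note that $1-n^{-2}\geq e^{-10/n^2}$. By Proposition~\ref{prop-count},
a cylinder with no member of degree greater than $t$ has at most $Q$
members of degree greater than $(1-n^{-2})t$.

Let $\s U$ be the set of partitions in $\s P$ of degree greater than
$t$. If $\s U$ is empty, we apply this remark to $\s P$ and are done.
Assume that $\s U$ is nonempty, and let $\la\in\s P\setminus\s U$. Let
$y$ be the least integer in $[-n,n]$ such that no $w_\mu$ with
$\mu\in\s U$ agrees with $w_\la$ on $[-n,y]$. Then $-n<y<n$, and the
restriction of $w_\la$ to $[-n,y]$ defines a cylinder which contains
$\la$ and is disjoint from $\s U$.

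This cylinder is determined by $y$, by a member $\mu\in\s U$ for which
$w_\mu$ agrees with $w_\la$ on $[-n,y-1]$, and by the value $w_\la(y)$.
For that value \eqref{eq-steps} leaves at most two possibilities. So
$\s P\setminus\s U$ is a union of at most $4n|\s U|$ cylinders, and
\[
N_n\big((1-n^{-2})t\big)\leq|\s U|+4n|\s U|Q=(1+4nQ)N_n(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-main-1}]
Proposition~\ref{prop-count} with $\s C=\s P$ gives $M(\Sy_n)\leq Q$.

Now let $\psi\in\irr(\Al_n)$ have degree $b(\Al_n)$, and choose
$\chi_\la$ lying over $\psi$. If $\la=\overline\la$, then
$\chi_\la(1)=2b(\Al_n)\geq b(\Sy_n)$, so $\la$ has degree $b(\Sy_n)$.
This case accounts for at most $2Q$ characters $\psi$.

If $\la\neq\overline\la$, then $\la$ lies in one of the cylinders
\begin{equation}\label{eq-cylinders}
\{\mu\in\s P\,|\,w_\mu(y)=p,\ w_\mu(-y)=q\},
\end{equation}
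where $1\leq y\leq n$, $0\leq p,q\leq n$ and $p\neq q$. No member of
such a cylinder is self-conjugate, so all its members have degree at
most $b(\Al_n)$. Hence $\la$ has the largest degree in this cylinder.
By Proposition~\ref{prop-count}, we conclude that
$M(\Al_n)\leq(2+(n+1)^3)Q$.
\end{proof}

\section{Theorem \ref{theorem-main-3}}\label{section-algorithm}

We first approximate the largest degree in a cylinder by dynamic
programming, keeping one partial solution for each signature. Trimming
of this kind is standard in approximation algorithms, see
\cite{Ibarra-Kim}. Proposition~\ref{prop-count} will then turn the
approximation into an exact answer.

Let $\s C$ be a cylinder, given by its list of prescribed values, and
let $a\in[-n,n]$. An \emph{$a$-prefix} is a function
$u:\ZZ\to\ZZ_{\geq0}$ which vanishes outside $(-n,a]$, has sum at most
$n$, satisfies \eqref{eq-steps} for all $x<a$, and takes the values
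prescribed by $\s C$ at points $x\leq a$. An $(a-1)$-prefix has at most
two extensions to an $a$-prefix. The members of $\s C$ correspond to
the $n$-prefixes with sum $n$ and $u(n)=0$.

For a prefix $u$, the number $e^{E(u)}$ is rational and has
polynomially many digits in $n$. So the values of $E$ can be compared
exactly in polynomial time. Signatures can also be computed exactly in
polynomial time.

\begin{lemma}\label{lemma-approximation}
In time $\exp(O((\log n)^3))$ one can decide whether $\s C$ is empty
and, if it is not, find a member of degree at least
$(1-n^{-2})b(\s C)$.
\end{lemma}

\begin{proof}
We construct sets $R_a$ of $a$-prefixes. Let $R_{-n}$ be the set of
$(-n)$-prefixes, which contains at most the zero function. Given
$R_{a-1}$, form all extensions of its elements to $a$-prefixes and
group them by their signature on $(-n,a)$. From each group put one
element with the least value of $E$ into $R_a$. Then $|R_a|\leq\Sigma$
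for every $a$, so the construction takes the stated time. We return a
member of $\s C$ of largest degree among those represented in $R_n$,
and declare $\s C$ empty if there is none.

Suppose that $\s C$ is nonempty, and put $E^*:=\log(n!/b(\s C))$. We
show by induction on $a$ that $R_a$ contains the truncation at $a$ of
some $w_\la$ with $\la\in\s C$ and
\[
E(w_\la)\leq E^*+(a+n)n^{-8}.
\]
This is clear for $a=-n$. Let $w$ be such a function for $a-1$, and let
$u$ be its truncation at $a$. Then $u$ is one of the extensions formed
above, so there is $u'\in R_a$ with the same signature and with
$E(u')\leq E(u)$. By Lemma~\ref{lemma-signature}~(1), the functions $u$
and $u'$ have the same value at $a$ and the same sum. Hence
$w':=w-u+u'$ also corresponds to a member of $\s C$, and its truncation
at $a$ is $u'$. By Lemma~\ref{lemma-signature}~(2),
\begin{align*}
E(w')-E(w)&=E(u')-E(u)
-\sum_{y>a}w(y)\sum_{x<a}J(x-y)\big(u'(x)-u(x)\big)\\
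&\leq n\cdot n^{-9}.
\end{align*}
This completes the induction. For $a=n$ we obtain a member of degree at
least $\exp(-2n^{-7})b(\s C)\geq(1-n^{-2})b(\s C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-main-3}]
We show how to list all members of largest degree in a cylinder $\s C$.
Apply Lemma~\ref{lemma-approximation} to $\s C$. If $\s C$ is nonempty,
let $f$ be the degree of the partition found.

An $a$-prefix $u$ defines a smaller cylinder, consisting of the
$\la\in\s C$ for which $w_\la$ agrees with $u$ on $[-n,a]$. Call $u$
\emph{good} if the procedure of Lemma~\ref{lemma-approximation},
applied to this smaller cylinder, returns a partition of degree at
least $(1-n^{-2})f$. Since $f\leq b(\s C)$, every truncation of a
function $w_\la$ with $\la\in\s C$ and $\chi_\la(1)=b(\s C)$ is good.
On the other hand, every good prefix extends to a member of $\s C$ of
degree at least
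\[
(1-n^{-2})f\geq(1-n^{-2})^2b(\s C)\geq e^{-10/n^2}b(\s C).
\]
By Proposition~\ref{prop-count}, there are at most $Q$ good
$a$-prefixes for each $a$.

Starting from the zero function at $a=-n$, we repeatedly extend the
current prefixes by one position and discard those which are not good.
This takes $O(nQ)$ applications of Lemma~\ref{lemma-approximation}. At
$a=n$ we are left with at most $Q$ members of $\s C$, which include all
those of degree $b(\s C)$. We identify the latter by the hook-length
formula. The total time is $\exp(O((\log n)^4))$.

The case $\s C=\s P$ gives the result for $\Sy_n$. As we saw in the
proof of Theorem~\ref{theorem-main-1}, every character of $\Al_n$ of
degree $b(\Al_n)$ comes from a partition of largest degree either in
$\s P$ or in one of the cylinders \eqref{eq-cylinders}. There are at
most $(n+1)^3$ such cylinders. Running the algorithm on each of them
and comparing the resulting degrees of $\Al_n$ completes the proof.
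\end{proof}

\begin{thebibliography}{99}

\bibitem{Aggarwal-Elboim} A.~Aggarwal and D.~Elboim, On the maximal
dimension of an irreducible representation of the symmetric group,
preprint (2026), arXiv:2605.25995.

\bibitem{Baer-Brock} R.\,M.~Baer and P.~Brock, Natural sorting over
permutation spaces, \emph{Math. Comp.} \textbf{22} (1968), 385--410.

\bibitem{BMSW} R.\,L.~Bivins, N.~Metropolis, P.\,R.~Stein and
M.\,B.~Wells, Characters of the symmetric groups of degree 15 and 16,
\emph{Math. Tables Aids Comput.} \textbf{8} (1954), 212--216.

\bibitem{Bjorner} A.~Bj\"orner, A $q$-analogue of the FKG inequality
and some applications, \emph{Combinatorica} \textbf{31} (2011),
151--164.

\bibitem{Craven} D.\,A.~Craven, Symmetric group character degrees and
hook numbers, \emph{Proc. London Math. Soc.} \textbf{96} (2008),
26--50.

\bibitem{Duzhin} V.~Duzhin and E.~Smirnov-Maltsev, On Young diagrams of
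maximum dimension, \emph{Commun. Math.} \textbf{31} (2023).

\bibitem{Eisenbrand-Shmonin} F.~Eisenbrand and G.~Shmonin,
Carath\'eodory bounds for integer cones, \emph{Oper. Res. Lett.}
\textbf{34} (2006), 564--568.

\bibitem{FRT} J.\,S.~Frame, G.~de B.~Robinson and R.\,M.~Thrall, The
hook graphs of the symmetric group, \emph{Canad. J. Math.} \textbf{6}
(1954), 316--324.

\bibitem{Greengard-Rokhlin} L.~Greengard and V.~Rokhlin, A fast
algorithm for particle simulations, \emph{J. Comput. Phys.} \textbf{73}
(1987), 325--348.

\bibitem{HHN} Z.~Halasi, C.~Hannusch and H.\,N.~Nguyen, The largest
character degrees of the symmetric and alternating groups, \emph{Proc.
Amer. Math. Soc.} \textbf{144} (2016), 1947--1960; arXiv:1410.3055.

\bibitem{Ibarra-Kim} O.\,H.~Ibarra and C.\,E.~Kim, Fast approximation
algorithms for the knapsack and sum of subset problems, \emph{J. ACM}
\textbf{22} (1975), 463--468.

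\bibitem{LPP} T.~Lam, A.~Postnikov and P.~Pylyavskyy, Schur positivity
and Schur log-concavity, \emph{Amer. J. Math.} \textbf{129} (2007),
1611--1622.

\bibitem{Logan-Shepp} B.\,F.~Logan and L.\,A.~Shepp, A variational
problem for random Young tableaux, \emph{Adv. Math.} \textbf{26}
(1977), 206--222.

\bibitem{Macdonald} I.\,G.~Macdonald, \emph{Symmetric Functions and
Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{McKay} J.~McKay, The largest degrees of irreducible characters
of the symmetric group, \emph{Math. Comp.} \textbf{30} (1976),
624--631.

\bibitem{PPY} I.~Pak, G.~Panova and D.~Yeliussizov, Bounds on the
largest Kronecker and induced multiplicities of finite groups,
\emph{Comm. Algebra} \textbf{47} (2019), 3264--3279; arXiv:1804.04683.

\bibitem{Pak-Soskin} I.~Pak and D.~Soskin, On the largest
Littlewood--Richardson coefficient, preprint (2026), arXiv:2608.03281.

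\bibitem{Vershik-Kerov} A.\,M.~Vershik and S.\,V.~Kerov, Asymptotic of
the largest and the typical dimensions of irreducible representations
of a symmetric group, \emph{Funct. Anal. Appl.} \textbf{19} (1985),
21--31.

\bibitem{Vershik-Pavlov} A.~Vershik and D.~Pavlov, Numerical
experiments in problems of asymptotic representation theory, \emph{J.
Math. Sci.} \textbf{168} (2010), 351--361; arXiv:1004.1869.

\end{thebibliography}

\end{document}
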